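\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title[A Short Proof of the Combinatorial Lemma]{Critical Values and Kostant Degrees: A Short Proof of the Root-Theoretic Combinatorial Lemma}
\author{Claude}
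\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper gives a short proof of HosseiniJafari's combinatorial lemma for a maximal parabolic $P=MU$ of a split reductive group, at real and complex places and including the real classification. One identity between Kostant inversions and archimedean poles gives the criticality criterion at both kinds of places. The classification follows from a chamber argument, two classical families, and the parity of $\dim U$ in type $E_6$. It needs no Cayley transforms and no enumeration of fixed roots.

The paper also proves, without using the classification of root systems, that the roots of $U$ fixed by the longest Levi Weyl element are strongly orthogonal and are counted by a difference of fundamental ranks. A parity argument in the root lattice replaces the original verification by type.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
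This paper reproves the combinatorial lemma of Eisenstein cohomology in its root-theoretic form. The lemma compares two conditions on a cohomological representation of a maximal Levi subgroup. The first is that the $L$-values in the Eisenstein constant term are critical. The second is that the Levi coefficient appears in the middle degree of nilradical cohomology.

For $\GL_N$ over a totally real field, the lemma was formulated by Harder and Raghuram and proved by Weselmann \cite[Lemma~7.14]{HR}. Further cases are due to Bhagwat and Raghuram for even orthogonal groups \cite[\S5.3]{BR} and, over totally imaginary fields, to Raghuram for $\GL_N$ \cite[Lemma~3.16]{Raghuram} and to HosseiniJafari for $G_2$ \cite[Lemmas~6.1--6.2]{HJG2}. The general statement is due to HosseiniJafari \cite[Theorems~1 and~2]{HJ}. At complex places, Raghuram and Zou independently obtained the implication from criticality to middle degree \cite[Lemma~7.15]{RZ}.

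The long part of the proof in \cite{HJ} is the classification at a real place. There the roots fixed by the longest Levi element are listed for every maximal parabolic of every type, with determinant certificates for $E_7$, $E_8$, $F_4$ and $G_2$, and are found to be strongly orthogonal \cite[Appendix~A]{HJ}. Kostant's cascade and two rounds of Cayley transforms then give a formula for their number, whose zeros are the desired list \cite[Theorems~3.3 and~3.5]{HJ}. The proof below obtains the list directly. A separate, uniform argument recovers strong orthogonality and the formula.

\subsection{Setting}
Let $G$ be connected, split and reductive over a number field $F$, with a fixed Borel subgroup and split maximal torus $T$. Put $X=X^*(T)$ and $V=X\otimes\R$, and let $\Phi$, $\Phi^+$, $\Delta$, $W$ and $\rho$ have their usual meanings. Let $P=MU$ be the standard parabolic with $\Delta_M=\Delta\setminus\{\alpha\}$. A subscript $M$ marks the objects attached to the Levi, and $w_G$, $w_M$ are the longest elements of $W$, $W_M$.

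Let $\gamma$ be the fundamental weight of $\alpha$, taken in the span of the roots, and define $f$ by $\rho-\rho_M=f\gamma$. The \emph{grade} of a root $\beta$ is $j(\beta)=\langle\gamma,\beta^\vee\rangle$. Put
\[
 \Psi=\Phi^+\setminus\Phi_M^+,\qquad
 \Psi_j=\{\beta\in\Psi:j(\beta)=j\},\qquad d_j=|\Psi_j|\qquad(j\ge1).
\]
Each $\Psi_j$ is stable under $W_M$. The dual Levi $\widehat M$ acts on $\bigoplus_{\beta\in\Psi_j}\widehat{\mathfrak g}_{\beta^\vee}$ by the Langlands--Shahidi representation $r_j$. The \emph{fixed roots} are the members of $\cF=\{\beta\in\Psi:w_M\beta=\beta\}$. Since $w_M$ interchanges $\Phi_M^+$ and $-\Phi_M^+$, the set of all roots that it fixes is $\pm\cF$.

Write $\cM_\lambda$ and $\cM^M_\mu$ for the irreducible algebraic modules of $G$ and $M$ with the indicated highest weights, and $\mathfrak u$ for the complex Lie algebra of $U$. Say that $\mu$ is \emph{realized in degree $\ell$} if $\cM^M_\mu$ occurs in $H^\ell(\mathfrak u,\cM_\lambda)$ for some dominant $\lambda\in X$.

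For an archimedean place $v$, let $E_v=\{\eta,\bar\eta\}$ be the set of embeddings $F\hookrightarrow\C$ inducing $v$, so that $\bar\eta=\eta$ when $v$ is real. The \emph{inducing data} at $v$ are $M$-dominant weights $\mu^\xi\in X$ for $\xi\in E_v$, and an irreducible, essentially tempered representation $\sigma$ of $M(F_v)$ such that $\sigma\otimes\bigotimes_\xi\cM^M_{\mu^\xi}$ has nonzero relative Lie algebra cohomology. Their \emph{relative center} is $a_v=\langle\mu^\eta+w_M\mu^{\bar\eta},\alpha^\vee\rangle$.

An \emph{admissible shift} is an integer $b=\langle\theta,\alpha^\vee\rangle$ with $\theta\in X^*(M)$. Put
\[
 \mu_b^\xi=\mu^\xi+\theta,\qquad s=-f-b.
\]
The integer $b$ determines $\theta$ up to a character of $G$, and this choice plays no role. The shift is \emph{regular} at $v$ if each $\mu_b^\xi+\rho$ is regular for $G$. It is \emph{simultaneously critical} at $v$ if the Artin factors
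\begin{equation}\label{eq:four}
 L_v(js,\sigma,r_j),\quad L_v(js+1,\sigma,r_j),\quad
 L_v(-js,\sigma,r_j^\vee),\quad L_v(1-js,\sigma,r_j^\vee)
\end{equation}
are finite for all $j$. These conventions agree with those of \cite{HJ}.

\subsection{Main theorems}
Fix the inducing data, and let $b$ be an admissible shift. For a Kostant representative $u$, let $\ell_j(u)$ be its number of inversions of grade $j$ (Section~\ref{subsec:kostant}).

\begin{introtheorem}[Real places]\label{thm:real}
Let $v$ be real.
\begin{enumerate}
\item Suppose $\cF=\varnothing$. Then $b$ is simultaneously critical exactly when $\mu_b^\eta$ is realized in degree $\dim U/2$. In that case its Kostant representative $u$ has $\ell_j(u)=d_j/2$ for all $j$.
\item Suppose $\cF\ne\varnothing$. Then only $b=-f-a_v/2$ can be simultaneously critical, and for this shift $\mu_b^\eta$ is not realized in any degree.
\item Let $\alpha$ be node $k$, in Bourbaki's numbering, of its component of the Dynkin diagram. Then $\cF=\varnothing$ exactly in the following cases:
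\[
 A_{N-1}\ \text{with $k(N-k)$ even};\qquad
 D_{2m+1}\ (m\ge2)\ \text{with $k=1$};\qquad
 E_6\ \text{with $k=1,6$}.
\]
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}[Complex places]\label{thm:complex}
Let $v$ be complex. Then $b$ is simultaneously critical exactly when $\mu_b^\eta$ and $\mu_b^{\bar\eta}$ are realized in degrees adding up to $\dim U$. In that case their Kostant representatives are unique and satisfy
\[
 u^{\bar\eta}=w_Mu^\eta w_G,\qquad
 \ell_j(u^\eta)+\ell_j(u^{\bar\eta})=d_j\quad\text{for all }j.
\]
\end{introtheorem}

The third theorem is the refinement found in \cite[Theorem~3.5 and Lemma~A.1]{HJ}. The proofs of the first two do not use it. For $H=G,M$, let $\ell_0(H)=\rk H-\rk K_H$ be the fundamental rank of the split real group, where $K_H\subset H(\R)$ is maximal compact.

\begin{introtheorem}[The number of fixed roots]\label{thm:count}
The fixed roots are pairwise strongly orthogonal, and
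\[
 |\cF|=\dim V^{w_M}-\dim V^{w_G}=\ell_0(M)-\ell_0(G).
\]
\end{introtheorem}

\begin{remark}[Relation to earlier proofs]
Counting inversions in pairs of roots is an idea of Saper \cite[Lemma~17.6]{Saper}. Its use for criticality, the normal form of the parameter and the Gamma calculation follow \cite{HJ}. The identity \eqref{eq:identity} is a local form of \cite[Corollary~5.3]{HJ}, which there comes after the two local theorems. Here it is proved first, for both kinds of places at once, and no separate purity lemma is needed. The main departures from \cite{HJ} are the proof of Theorem~\ref{thm:real}(3) and the parity argument for Theorem~\ref{thm:count}. The applications in \cite{HJ} to boundary degrees and to Eisenstein classes for $E_6$ are not revisited.
\end{remark}

Section~\ref{sec:coordinates} proves the identity between inversions and poles. Section~\ref{sec:real} proves Theorems~\ref{thm:real} and~\ref{thm:count}. Section~\ref{sec:complex} deduces Theorem~\ref{thm:complex} and the global form of the lemma. No result of \cite{HJ} is used in the proofs.

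\section{Root coordinates for Kostant degrees and archimedean poles}\label{sec:coordinates}
Both sides of the lemma can be read from an integer-valued function on a finite set with an involution. Fix $v$ and $b$, and put $\Omega=E_v\times\Psi$ and $\Omega_j=E_v\times\Psi_j$. For $\omega=(\xi,\beta)\in\Omega$ define
\begin{equation}\label{eq:q}
 \omega^*=(\bar\xi,w_M\beta),\qquad
 q(\omega)=\langle\mu_b^\xi+\rho,\beta^\vee\rangle
          =\langle y^\xi,\beta^\vee\rangle-j(\beta)s\in\Z,
\end{equation}
where $y^\xi=\mu^\xi+\rho_M$. The involution preserves each $\Omega_j$. It fixes $\omega$ exactly when $v$ is real and $\beta\in\cF$.

\subsection{Kostant degrees as sign counts}\label{subsec:kostant}
The Kostant representatives are the elements of $W^P=\{u\in W:u^{-1}\Phi_M^+\subset\Phi^+\}$. For such $u$ put $\Inv(u)=\{\beta\in\Psi:u^{-1}\beta<0\}$ and $\ell_j(u)=|\Inv(u)\cap\Psi_j|$, so that $\ell(u)=\sum_j\ell_j(u)$. Kostant's theorem \cite[Theorem~5.14]{Kostant} states that
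\[
 H^\ell(\mathfrak u,\cM_\lambda)
 \simeq\bigoplus_{u\in W^P,\ \ell(u)=\ell}\cM^M_{u(\lambda+\rho)-\rho}.
\]
Let $C\subset V$ be the open dominant chamber. The next lemma is standard; compare \cite[\S3.3]{Clozel}.

\begin{lemma}[Realization]\label{lem:kostant}
The weight $\mu_b^\xi$ is realized in some degree if and only if $q(\xi,\beta)\ne0$ for all $\beta\in\Psi$. Its Kostant representative $u^\xi$ is then unique, and $\Inv(u^\xi)=\{\beta\in\Psi:q(\xi,\beta)<0\}$.
\end{lemma}

\begin{proof}
The vector $x=\mu_b^\xi+\rho$ is strictly $M$-dominant, so the stated condition means that $x$ is regular. If $x=u(\lambda+\rho)$ with $\lambda$ dominant, then $x\in uC$. Thus $x$ is regular, $u$ is determined, and $u^{-1}\beta<0$ exactly when $\langle x,\beta^\vee\rangle<0$. Conversely, if $x\in uC$, then $u\in W^P$ by strict $M$-dominance. The weight $\lambda=u^{-1}x-\rho$ lies in $X$ since $u^{-1}\rho-\rho\in\Z\Phi$. It is dominant since $u^{-1}x$ takes positive integer values on the simple coroots.
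\end{proof}

\subsection{The Langlands parameter}
Identify $\overline{F_v}$ with $\C$ compatibly with $\eta$, and write $W_\R=\C^\times\sqcup J\C^\times$ with $JzJ^{-1}=\bar z$. The parameter of $\sigma$ is a homomorphism $\phi:W_{F_v}\to\widehat M$. After conjugation it maps $\C^\times$ into the dual torus $\widehat T$, by $\phi(z)=z^A\bar z^B$ with $A,B\in X\otimes\C$. Three standard facts are needed.
\begin{enumerate}
\item[(a)] The infinitesimal character of $\sigma$ at $\xi$ is that of the dual of $\cM^M_{\mu^\xi}$, namely the $W_M$-orbit of $-y^\xi$. This is Wigner's lemma \cite[Ch.~I, Theorem~5.3(ii)]{BW}.
\item[(b)] The exponent $A$ represents the infinitesimal character at $\eta$. If $v$ is complex, $B$ represents the one at $\bar\eta$. This is \cite[\S2, Lemma~1]{NP} for $\operatorname{Res}_{F_v/\R}M$.
\item[(c)] The parameter of an essentially tempered representation has bounded image modulo the center of $\widehat M$ \cite[\S\S10.3 and~11]{Borel}.
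\end{enumerate}

\begin{lemma}[Normal form]\label{lem:parameter}
After conjugation, $A=-y^\eta$ and $B=-w_My^{\bar\eta}$. If $v$ is real, $\phi(J)$ then normalizes $\widehat T$ and represents $w_M$. For either kind of place,
\begin{equation}\label{eq:sum}
 q(\omega)+q(\omega^*)=j\,(a_v-2s)\qquad(\omega\in\Omega_j).
\end{equation}
\end{lemma}

\begin{proof}
By (a) and (b) we may assume $A=-y^\eta$. If $v$ is complex, they also give $B=-wy^{\bar\eta}$ for some $w\in W_M$. Let $v$ be real. Since $A$ is $M$-regular, $\widehat T$ is the identity component of the centralizer of $\phi(\C^\times)$, so $\phi(J)$ normalizes it. If $w\in W_M$ is the class of $\phi(J)$, the relation $JzJ^{-1}=\bar z$ gives $B=wA=-wy^{\bar\eta}$ again.

For $\delta\in\Phi_M$ and $t>0$, the root $\delta^\vee$ of $\widehat M$ takes the value $t^{\langle A+B,\delta^\vee\rangle}$ on $\phi(t)$. By (c), the weight $y^\eta+wy^{\bar\eta}$ therefore annihilates the Levi coroots. Both $y^\eta$ and $y^{\bar\eta}$ are strictly $M$-dominant, so $w=w_M$. As $w_M\rho_M=-\rho_M$, this weight equals $\mu^\eta+w_M\mu^{\bar\eta}$, and hence takes the value $j(\beta)a_v$ on $\beta^\vee$. With \eqref{eq:q} this proves \eqref{eq:sum} for $\omega=(\eta,\beta)$, and every orbit of the involution contains such an element.
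\end{proof}

\subsection{Inversions and poles}
Put $\Gamma_\R(t)=\pi^{-t/2}\Gamma(t/2)$ and $\Gamma_\C(t)=\Gamma_\R(t)\Gamma_\R(t+1)=2(2\pi)^{-t}\Gamma(t)$. The function $\Gamma_\C$ has no zeros, and its poles are simple and lie at the integers $t\le0$. For $h,h'\in\Z$ and $\epsilon\in\{0,1\}$, the Artin factors of characters of $W_\C$ and $W_\R$ are
\[
 L(t,z^h\bar z^{h'})=\Gamma_\C(t+\max(h,h')),\qquad
 L(t,\sgn^\epsilon|\cdot|^h)=\Gamma_\R(t+h+\epsilon).
\]
Artin factors are multiplicative in direct sums and invariant under induction from $W_\C$ to $W_\R$ \cite[\S3]{Tate}. On either Weil group, $|\cdot|$ restricts to $z\bar z$ on $\C^\times$.

Let $p_{v,j}\ge0$ be the sum of the pole orders of the four factors \eqref{eq:four}. Simultaneous criticality at $v$ means that all $p_{v,j}$ vanish. If $\omega=(\eta,\beta)$ satisfies $\omega^*=\omega$, the line $\widehat{\mathfrak g}_{\beta^\vee}$ is stable under $W_\R$ by Lemma~\ref{lem:parameter}. Let $J$ act on it by $(-1)^{\epsilon(\omega)}$, with $\epsilon(\omega)\in\{0,1\}$.

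\begin{proposition}[Pole count]\label{prop:poles}
Fix a grade $j$.
\begin{enumerate}
\item One has $p_{v,j}=0$ if and only if every $\omega\in\Omega_j$ satisfies
\[
 q(\omega)q(\omega^*)<0\quad\text{if }\omega^*\ne\omega,\qquad
 q(\omega)=0\text{ and }\epsilon(\omega)=1\quad\text{if }\omega^*=\omega.
\]
\item Put $\kappa_v=1$ if $a_v\ge2s$ and $\kappa_v=-1$ otherwise. If $b$ is regular at $v$, then
\begin{equation}\label{eq:identity}
 \sum_{\xi\in E_v}\bigl(d_j-2\ell_j(u^\xi)\bigr)=\kappa_v\,p_{v,j}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The factors \eqref{eq:four} are those of $N=(r_j\circ\phi)\otimes|\cdot|^{js}$ and of $N^\vee$, at $t=0$ and $t=1$. By Lemma~\ref{lem:parameter} and \eqref{eq:q}, the group $\C^\times$ acts on the line $\widehat{\mathfrak g}_{\beta^\vee}$ of $N$ by
\[
 z^{-q(\omega)}\bar z^{-q(\omega^*)},\qquad\omega=(\eta,\beta).
\]
At a real place $J$ carries this line to that of $(w_M\beta)^\vee$. Hence $N$ has one summand for each orbit $O$ of the involution on $\Omega_j$. Let $p(O)$ be its contribution to $p_{v,j}$.

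Suppose $O$ has two elements, on which $q$ takes the values $m\le n$. The summand is the displayed character if $v$ is complex, and is induced from it if $v$ is real. Its four factors are
\[
 \Gamma_\C(-m),\quad\Gamma_\C(1-m),\quad\Gamma_\C(n),\quad\Gamma_\C(1+n).
\]
So $p(O)=0$ exactly when $m<0<n$, and $p(O)=2$ when $mn>0$.

Suppose $O=\{\omega\}$, and put $n=q(\omega)$ and $\epsilon=\epsilon(\omega)$. The summand is $\sgn^\epsilon|\cdot|^{-n}$. Its four real Gamma factors combine in pairs to
\[
 \Gamma_\C(\epsilon-n),\quad\Gamma_\C(\epsilon+n).
\]
So $p(O)=0$ exactly when $|n|<\epsilon$, and $p(O)=1$ when $n\ne0$. This proves (1).

If $b$ is regular, $q$ has no zeros. By \eqref{eq:sum}, an orbit on which $q$ has constant sign has sign $\kappa_v$. The two computations thus give $\sum_{\omega\in O}\sgn q(\omega)=\kappa_v\,p(O)$ for every $O$. Summing over the orbits in $\Omega_j$ and applying Lemma~\ref{lem:kostant} gives (2).
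\end{proof}

\begin{corollary}[Criticality and middle degree]\label{cor:balance}
Suppose that $v$ is complex or that $\cF=\varnothing$. Then $b$ is simultaneously critical at $v$ if and only if the weights $\mu_b^\xi$, $\xi\in E_v$, are realized in degrees adding up to $|E_v|\dim U/2$. In that case $\sum_{\xi\in E_v}\ell_j(u^\xi)=|E_v|\,d_j/2$ for all $j$.
\end{corollary}

\begin{proof}
The involution has no fixed point, so each condition forces $b$ to be regular, by Proposition~\ref{prop:poles}(1) and Lemma~\ref{lem:kostant} respectively. Summing \eqref{eq:identity} over $j$ gives
\[
 |E_v|\dim U-2\sum_{\xi\in E_v}\ell(u^\xi)=\kappa_v\sum_jp_{v,j}.
\]
This proves the equivalence. The last assertion is \eqref{eq:identity} with $p_{v,j}=0$.
\end{proof}

\section{Real places: the criterion and the fixed roots}\label{sec:real}
At a real place the pole count settles criticality. What remains is a question about the action of $w_M$ on the root system.

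\subsection{The two alternatives}
\begin{proof}[Proof of Theorem~\ref{thm:real}(1) and (2)]
Part (1) is Corollary~\ref{cor:balance} with $|E_v|=1$. For (2), take $\beta\in\cF$. By \eqref{eq:sum},
\[
 2q(\eta,\beta)=j(\beta)(a_v+2f+2b).
\]
Proposition~\ref{prop:poles}(1) requires this to vanish at a simultaneously critical shift, so $b=-f-a_v/2$. Since $q(\eta,\beta)=0$ there, Lemma~\ref{lem:kostant} excludes a realization.
\end{proof}

\begin{remark}[The critical set]
Proposition~\ref{prop:poles}(1) and \eqref{eq:sum} give the critical set explicitly. In case (2), an admissible $b=-f-a_v/2$ is simultaneously critical exactly when $\epsilon=1$ on all fixed roots and $q\ne0$ on all other roots of $U$. In case (1), and at a complex place, the condition is
\[
 j\,|a_v+2f+2b|<|q(\omega)-q(\omega^*)|\qquad(j\ge1,\ \omega\in\Omega_j),
\]
whose right side does not depend on $b$. The algebraic twists in \cite[Theorem~3.1]{HJ} are covered as well: replacing $(\sigma,\mu,b)$ by $(\sigma\otimes\theta^{-1},\mu_b,0)$ preserves $q$ and can change only the signs $\epsilon$.
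\end{remark}

\subsection{Parabolics without fixed roots}
The following lemma is a special case of Springer's theory of regular elements \cite[Theorem~4.2]{Springer}; see also \cite[\S3]{Serre}. Its instance $\tau=w_M$ appears in \cite[Proposition~3.4]{HJ}, where it serves to construct coefficients.

\begin{lemma}[Involutions fixing no root]\label{lem:involution}
An involution $\tau\in W$ that fixes no root is conjugate to $w_G$.
\end{lemma}

\begin{proof}
A coroot that vanishes on the $(-1)$-eigenspace $(\tau-1)V$ is fixed by $\tau$. There is no such coroot, so this eigenspace meets some open chamber $uC$. Then $\tau uC=-uC=uw_GC$, and $\tau=uw_Gu^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(3)]
The set $\cF$ depends only on the component containing $\alpha$, so assume that $\Phi$ is irreducible and spans $V$. If $\cF=\varnothing$, then $w_G$ is conjugate to $w_M$ by Lemma~\ref{lem:involution}. Since $w_M$ fixes $\gamma$, it follows that $w_G\ne-1$. This leaves only $A_{N-1}$, $D_n$ with $n\ge5$ odd, and $E_6$. For this fact and for the coordinates below, see \cite[Plates]{Bourbaki}.

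\emph{Type $A_{N-1}$.} The roots of $U$ are $e_i-e_l$ with $i\le k<l$, and $w_M$ reverses the two blocks of indices. A fixed root exists exactly when both blocks have a midpoint, that is, when $k(N-k)$ is odd.

\emph{Type $D_n$, $n$ odd.} By the diagram symmetry assume $k\ne n-1$. If $k\ge2$, then $w_M$ interchanges $e_1$ and $e_k$, so it fixes the root $e_1+e_k$. If $k=1$, the Levi has type $D_{n-1}$ with $n-1$ even. Then $w_M$ negates $e_2,\ldots,e_n$ and fixes none of the roots $e_1\pm e_i$ of $U$.

\emph{Type $E_6$.} For $k=2,3,4,5$ the Levi has type $A_5$, $A_1A_4$, $A_2A_1A_2$, $A_4A_1$, and contains $15,11,7,11$ of the $36$ positive roots. So $|\Psi|$ is odd, and the involution $w_M$ has a fixed point in $\Psi$. For $k=1$ the Levi is the system $D_5$ on $e_1,\ldots,e_5$, and $w_M$ negates four of these five coordinates. All five equal $\pm\frac12$ on every root of $U$, so no root is fixed. The case $k=6$ is symmetric.
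\end{proof}

This completes the proof of Theorem~\ref{thm:real}.

\subsection{A parity argument for the number of fixed roots}
For $x\in\Z\Phi$, let $c(x)$ be the coefficient of $\alpha$ in $x$. For $y\in\Z\Phi^\vee$, let $c^\vee(y)$ be the coefficient of $\alpha^\vee$ in $y$. Both functions are $W_M$-invariant. Maximality of $P$ enters through the equality $\ker c=\Z\Delta_M$ and its dual.

\begin{lemma}[Parity]\label{lem:parity}
Let $x\in\Z\Phi$ and $y\in\Z\Phi^\vee$ be fixed by $w_M$. If $\langle x,y\rangle$ is odd, then $c(x)$ and $c^\vee(y)$ are both odd.
\end{lemma}

\begin{proof}
Suppose $c(x)=2n$. Then $x'=x-n(\alpha+w_M\alpha)$ lies in $\Z\Delta_M$ and is fixed by $w_M$. Write it uniquely as $x_+-x_-$, where $x_\pm$ are nonnegative integral combinations of $\Delta_M$ with disjoint supports. Since $-w_M$ permutes $\Delta_M$, the expression $x'=w_Mx'=(-w_Mx_-)-(-w_Mx_+)$ is of the same kind. Hence $x_-=-w_Mx_+$. It follows that $x=z+w_Mz$ with $z=n\alpha+x_+$, and $\langle x,y\rangle=2\langle z,y\rangle$ is even. The same argument in $\Phi^\vee$ applies when $c^\vee(y)$ is even.
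\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose a $W$-invariant inner product on $V$.

\emph{Orthogonality.} Suppose $w_M$ fixes two roots $\beta,\delta$ that are neither proportional nor orthogonal. After interchanging them and changing a sign if necessary, $\langle\beta,\delta^\vee\rangle=-1$ and $m=|\delta|^2/|\beta|^2\in\{1,2,3\}$. The three pairings
\[
 \langle\beta,\delta^\vee\rangle=-1,\qquad
 \langle\beta+\delta,\delta^\vee\rangle=1,\qquad
 \langle\beta,\beta^\vee+\delta^\vee\rangle=1
\]
are odd. By Lemma~\ref{lem:parity}, the first shows that $c(\beta)$ and $c^\vee(\delta^\vee)$ are odd. The other two then show that $c(\delta)$ and $c^\vee(\beta^\vee)$ are even. But $c^\vee(\nu^\vee)=c(\nu)|\alpha|^2/|\nu|^2$ for every root $\nu$, so
\[
 c(\delta)\,c^\vee(\beta^\vee)=m\,c(\beta)\,c^\vee(\delta^\vee).
\]
The left side is divisible by $4$ and the right side is not. Thus any two nonproportional roots fixed by $w_M$ are orthogonal. For distinct $\beta,\delta\in\cF$, the vectors $\beta\pm\delta$ are fixed and are neither proportional nor orthogonal to $\beta$, so they are not roots. This proves strong orthogonality.

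\emph{The count.} The element $\tau=w_M\prod_{\beta\in\cF}s_\beta$ is a product of commuting involutions, and its fixed space is the orthogonal complement of $\cF$ in $V^{w_M}$. This space contains no root, because the roots in $V^{w_M}$ are $\pm\cF$. By Lemma~\ref{lem:involution}, $\tau$ is conjugate to $w_G$. Therefore $\dim V^{w_G}=\dim V^{w_M}-|\cF|$.

\emph{Fundamental ranks.} It remains to recall why $\ell_0(H)=\dim V^{w_H}$ for split $H$. A Cartan involution acts by $-1$ on a split Cartan subalgebra. Complex Cartan subalgebras are conjugate, so it acts on any stable one by an element of $-W_H$. A maximally compact Cartan subalgebra has no real roots \cite[Proposition~6.70]{Knapp}. There the involution fixes a regular vector, so it preserves a chamber and acts as $-w_H$. Its $(-1)$-eigenspace on that subalgebra has dimension $\rk H-\rk K_H$.
\end{proof}

\begin{remark}[Reading the count from the diagram]
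Let $n_H$ be the number of pairs of simple roots of $H$ interchanged by $-w_H$. Then $\dim V^{w_H}$ is $n_H$ plus the dimension of the center of $H$, so $|\cF|=1+n_M-n_G$. A component contributes $\lfloor r/2\rfloor$ to $n_H$ in type $A_r$, one in type $D_{2m+1}$, two in type $E_6$, and zero otherwise. This gives the whole table of \cite[Theorem~3.3]{HJ}, and a second proof of Theorem~\ref{thm:real}(3).
\end{remark}

\section{Complex places and global balance}\label{sec:complex}
At a complex place the involution on $\Omega$ is free for every parabolic, so Corollary~\ref{cor:balance} always applies.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Corollary~\ref{cor:balance} with $|E_v|=2$ gives the equivalence and the equality in each grade. Lemma~\ref{lem:kostant} gives uniqueness. At a simultaneously critical shift, $q(\bar\eta,\beta)$ and $-q(\eta,w_M\beta)$ have the same sign for all $\beta\in\Psi$, by Proposition~\ref{prop:poles}(1). In particular $\Inv(u^{\bar\eta})=w_M(\Psi\setminus\Inv(u^\eta))$. The vectors $\mu_b^{\bar\eta}+\rho$ and $-w_M(\mu_b^\eta+\rho)$ are also both strictly $M$-dominant, so they lie in one chamber. Hence $u^{\bar\eta}C=-w_Mu^\eta C=w_Mu^\eta w_GC$.
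\end{proof}

The global statement \cite[Corollary~1.2]{HJ} follows by summing over places. Let $P'$ be the associate standard parabolic, whose Levi has simple roots $-w_G\Delta_M$. The element $w_Gw_M$ maps $\Phi_M^+$ onto the positive roots of that Levi. So for $u\in W^P$, the element $u'=w_Gw_Mu$ is a Kostant representative for $P'$. The map $\beta\mapsto\beta'=-w_Gw_M\beta$ is a grade-preserving bijection from $\Psi$ to the roots of the unipotent radical of $P'$, and $(u')^{-1}\beta'=-u^{-1}\beta$. Thus $\ell_j(u')=d_j-\ell_j(u)$.

\begin{corollary}[Global balance]\label{cor:global}
Fix inducing data at all archimedean places, with $a_v$ independent of $v$, and let $b$ be admissible and regular at every such place. Then for all $j$,
\[
 \Bigl|\sum_{\xi:F\hookrightarrow\C}\bigl(\ell_j((u^\xi)')-\ell_j(u^\xi)\bigr)\Bigr|
 =\sum_{v\mid\infty}p_{v,j}.
\]
Moreover, $b$ is simultaneously critical at all archimedean places exactly when $\sum_\xi\ell((u^\xi)')=\sum_\xi\ell(u^\xi)$.
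\end{corollary}

\begin{proof}
The sign $\kappa_v$ in \eqref{eq:identity} depends on neither $v$ nor $j$. Sum that identity over $v$ for the first assertion, and over $v$ and $j$ for the second.
\end{proof}

\end{document}
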